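\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\aff{\mathbb{A}}
\def\Qb{\bar{\mathbb{Q}}}
\def\cx{\mathcal{X}}
\def\ch{\mathcal{H}}
\def\cz{\mathcal{Z}}
\def\ay{\mathbf{i}}
\def\CH{\mathrm{CH}}
\def\Hg{\mathrm{Hg}}
\def\BM{\mathrm{BM}}
\def\cl{\mathrm{cl}}
\def\sM{\mathsf{M}}
\def\sD{\mathsf{D}}
\def\kk{\mathfrak{k}}

\begin{document}

\title{Ap\'ery constants by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golyshev, Kerr and Sasaki showed that the Ap\'ery constants of the five Mukai threefolds are limits of higher normal functions attached to motivic cohomology classes on their Landau-Ginzburg models. They constructed the classes and evaluated the regulators case by case. We give one short argument for all five threefolds, which needs neither explicit cycles nor the value of any integral.

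Moving a $2$-cycle along a line in the base of the pencil produces a $3$-chain. Its class is motivic by the localization sequence, because the fiber at infinity is a union of rational surfaces. Its truncated normal function is a Cauchy integral, from which the Ap\'ery limit can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery \cite{Ap} obtained $\zeta(3)$ as the limiting ratio of two solutions of a three-term recursion, and Beukers and Peters \cite{BP} recognized in that recursion the Picard-Fuchs equation of a pencil of $K3$ surfaces. Mirror symmetry has since made it one of a list of five, attached to the Mukai threefolds $V_{10},\ldots,V_{18}$. With $\delta=t\frac{d}{dt}$, the regularized quantum differential operators of these Fano varieties are
\begin{equation}\label{eL}
L=\delta^3-t(2\delta+1)(\mathsf a\delta^2+\mathsf a\delta+\mathsf b)+\mathsf c\,t^2(\delta+1)\big((\delta+1)^2-\rho^2\big),
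\end{equation}
with parameters as follows \cite{Go}. The last column gives a mirror Laurent polynomial $\phi$.
\[
\begin{array}{c|rrrc|l}
 &\mathsf a&\mathsf b&\mathsf c&\rho& xyz\,\phi\\ \hline
V_{10}&22&6&-16&1/2&(1+z)(1+x+z)(1+y+z)(1+x+y+z)\\
V_{12}&17&5&1&0&(1+x)(1+y)(1+z)\{(1+x)(1+y)+xyz\}\\
V_{14}&13&4&-27&1/3&(1+x+y+z)\{(1+y+z)((1+z)^2+y)+xy\}\\
V_{16}&12&4&16&0&(1+x)(1+y)(1+z)(1+x+y+z)\\
V_{18}&9&3&-27&0&(x+y+z)\{(1+x)(1+y)(1+z)-1\}
\end{array}
\]
The recursion belonging to $L$ is
\begin{equation}\label{eR}
(n+1)^3u_{n+1}=(2n+1)(\mathsf an^2+\mathsf an+\mathsf b)u_n-\mathsf c\,n(n^2-\rho^2)u_{n-1}\qquad(n\geq1).
\end{equation}
Let $\{a_n\}$ and $\{b_n\}$ be its solutions with $(a_0,a_1)=(1,\mathsf b)$ and $(b_0,b_1)=(0,1)$. The \emph{Ap\'ery constant} of the threefold is $\alpha:=\lim_{n\to\infty}b_n/a_n$.

\medskip
\noindent\textbf{The motivic interpretation.}
Let $\pi\colon\cx\to\PP^1$ be the Landau-Ginzburg model which compactifies $1/\phi$. Write $X_t$ for its fibers, $\ch$ for the variable part of their $H^2$, and $Y:=\cx\setminus X_\infty$. Besides $0$ and $\infty$, the operator $L$ has two singular points, which we label so that $|\sigma_1|<|\sigma_2|$. We shall reprove the main theorem of Golyshev, Kerr and Sasaki \cite[Thm.~1.1]{GKS}, in the precise form set out in \S5.2 of their paper.\footnote{Part (a) of the problem posed there is empty for operators of degree $2$ in $t$. The terminology for normal functions is recalled in \S\ref{S2C}.}

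\begin{thm}\label{tm}
Put $p=2$ for $V_{10},V_{14}$ and $p=3$ for $V_{12},V_{16},V_{18}$. There is a class
\[\cz\in H^3_{\mathcal M}(Y,\QQ(p))=\CH^p(Y,2p-3)_\QQ,\]
defined over $\Qb$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Its higher normal function $\nu_\cz\in\mathrm{ANF}(\ch(p))$ is singular at $\infty$ and nowhere else. If $p'\geq2$ and $0\neq\nu\in\mathrm{ANF}(\ch(p'))$ is nonsingular away from $\infty$, then $p'=p$ and $\nu\in\QQ\nu_\cz$.
\item[\textup{(b)}] Exactly one branch $V(t)$ of the truncation of $\nu_\cz$ is holomorphic on the cut plane $\CC\setminus\sigma_2[1,\infty)$. It satisfies $LV=-\kk t$, where $\kk\neq0$ lies in any number field over which the model and $\cz$ are defined.
\item[\textup{(c)}] The Ap\'ery constant is $\alpha=V(0)/\kk$.
\end{enumerate}
\end{thm}

The cases with $p=3$ were first treated by da Silva \cite{dS}, and $V_{12}$ also by Kerr \cite{Ke1}. There one extends the symbol $\{x,y,z\}$ to $\cx\setminus X_0$, and moves its singularity to $\infty$ by a correspondence lying over an involution of the base. The proof in \cite{GKS} adds two explicit $K_1$-cycles for $V_{10}$ and $V_{14}$, bounds the degree of $LV$ by means of canonical extensions, and computes $\kk$ and $V(0)$ in each case. The results are then compared with the values of $\alpha$ in \cite{Go}. Kerr \cite[\S10]{Ke2} used the same degree bound to show that this comparison is automatic for operators of degree $2$. In his theorem the existence of the cycle is left to the Beilinson-Hodge conjecture; see \cite[\S2]{Ov} for a recent account.

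Our main observation is that the required case of that conjecture has a short proof, given in \S\ref{S3}. So we may start from a topological chain instead of an algebraic cycle. In \S\ref{S4} we place this chain over a line separating $\sigma_2$ from $0$ and $\sigma_1$. Then $V$ becomes a Cauchy integral along the line, its normalization is built in, and an integration by parts replaces the degree bound. The facts about $L$ which are needed for this are collected in \S\ref{S2}.

Several ingredients come from earlier work. The rank-one group of Lemma \ref{l2} is used in \cite{GKS,Ke2}. Localization is the usual approach to the Beilinson-Hodge conjecture \cite[\S9]{Ja2}, and Lemma \ref{l3} is an analogue for singular surfaces of a theorem of Chatzistamatiou \cite{Ch}, proved by a similar diagram chase. The vanishing of $K_2(\Qb)_\QQ$ serves to extend toric symbols in \cite{DK,dS}. Chain integrals represent truncated normal functions in \cite{BKV,Ke1,GKS}, with Beukers's integrals \cite{Be} as their prototype. The recursion for Mellin transforms of periods is the starting point of Bloch and Vlasenko \cite{BV}.

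\section{The five pencils}\label{S2}

Cohomology and (higher) Chow groups have rational coefficients. For a mixed Hodge structure (MHS) $H$ we write $\Hg(H):=\mathrm{Hom}_{\mathrm{MHS}}(\QQ(0),H)$.

\subsection{The models}\label{S2A}

Up to the signs of the variables, the $\phi$ in the table are the Minkowski polynomials used in \cite{GKS}. As in that paper, we start from the two known facts which make them Landau-Ginzburg models of the Mukai threefolds.

\begin{itemize}
\item \emph{Compactification} (\cite[Lemma 25, Prop.~26, Thm.~27]{Pr}; see also \cite[\S4]{Lu}). By successively blowing up smooth rational base curves, starting from a smooth projective toric threefold, one obtains $\cx/\Qb$ on which $1/\phi$ is a morphism $\pi$ to $\PP^1$. The form $\Omega:=\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}$ has divisor $-X_0$, and the smooth fibers are $K3$ surfaces.
\end{itemize}
Let $U\subset\PP^1\setminus\{0,\sigma_1,\sigma_2,\infty\}$ be the open set of regular values of $\pi$, with inclusion $j\colon U\hookrightarrow\PP^1$, and put $\cx_U:=\pi^{-1}(U)$. For $t\in U$ set
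\[\Omega_t:=\frac{\Omega}{1-t\phi},\qquad \omega_t:=\frac{1}{(2\pi\ay)^2}\mathrm{Res}_{X_t}\Omega_t .\]
The divisor of $\Omega_t$ is $-X_t$.
\begin{itemize}
\item \emph{Mirror property} (\cite{CCGGK,ILP,DHKOP}). The form $\omega$ is a section of $\ch$, with Picard-Fuchs operator $L$. More precisely, if $\HH\subset R^2\pi_*\QQ|_U$ is the local system of $\ch$ and $\langle\,,\rangle$ the intersection form, then $\epsilon\mapsto\langle\epsilon,\omega\rangle$ identifies $\HH_\CC$ with the solution sheaf of $L$.
\end{itemize}

Observe that \emph{every component of $X_\infty$ is a rational surface}. For a component meeting the torus, this is because each factor in the table has degree one in some variable. Any other component is birational to a toric divisor or to a $\PP^1$-bundle over one of the blown-up curves.

\subsection{The local system}\label{S2B}

Write $T_\sigma$ for the local monodromies of $\HH$, and $A(t):=\sum a_nt^n$.

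\begin{lem}\label{l1}
\textup{(i)} The $\sigma_i$ are real, $|\sigma_1|<\frac12<|\sigma_2|$, and $a_n\geq2^n$.

\textup{(ii)} The $T_0$-invariant solutions of $L$ are the multiples of $A$. Each $T_{\sigma_i}$ is a reflection, and its invariant solutions are holomorphic at $\sigma_i$.

\textup{(iii)} The exponents at $\infty$ are $1,1\pm\rho$. In particular, if $Lf=0$, then each $\delta^kf$ is $O(|t|^{-1/3})$ as $t\to\infty$ in a sector.
\end{lem}

\begin{proof}
We have $L=q\delta^3+\frac32(\delta q)\delta^2+\cdots$, where $q=1-2\mathsf at+\mathsf ct^2$ has roots $\sigma_1,\sigma_2$. Since $q(\frac12)<0<q(-\frac12)$, they lie as stated. Next, $\mathsf a\geq9$, $\mathsf b\geq3$ and $\mathsf c\leq16$. Thus $a_1\geq 2a_0$, and if $a_n\geq2a_{n-1}>0$ then \eqref{eR} gives
\[(n+1)^3a_{n+1}\geq\{(2n+1)(9n^2+9n+3)-8n^3\}a_n\geq2(n+1)^3a_n .\]
This proves (i). The exponents $0,0,0$ at $0$ and $1,1\pm\rho$ at $\infty$ are visible in \eqref{eL}, and Frobenius's method gives the assertions at these points. At $\sigma_i$, the first-order system for $(f,f',f'')$ has a simple pole, with residue of rank one and trace $-\frac32$. It is therefore nonresonant, with two holomorphic solutions and one on which $T_{\sigma_i}=-1$.
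\end{proof}

Fix a real number $r$ with the sign of $\sigma_2$, such that $\frac12<|r|<|\sigma_2|$ and the line
\[\ell:=\{s\in\CC\mid\mathrm{Re}(s)=r\}\]
lies in $U$. It divides $\CC$ into open half-planes $\Pi\ni0,\sigma_1$ and $\Pi'\ni\sigma_2$. Fix also a section $\epsilon\in H^0(\ell,\HH)$ which does \emph{not} extend to $\Pi'\cap U$. This is possible since $T_{\sigma_2}\neq I$.

Let $P:=H^1(\aff^1,j_*\HH)\subset H^1(U,\HH)$ be the space of classes which vanish on a punctured disk about each point of $\aff^1\setminus U$. We use the following standard facts \cite{Zu,Sa}. The inclusions
\begin{equation}\label{eP}
P\subset H^1(U,\HH)\subset H^1(U,R^2\pi_*\QQ)=H^3(\cx_U)
\end{equation}
are morphisms of MHS. So is the restriction $P\to(H_{\lim})_{T_\infty}(-1)$ to a punctured disk about $\infty$, where $H_{\lim}$ is the limiting MHS of $\ch$ there and the subscript denotes coinvariants. Its kernel $H^1(\PP^1,j_*\HH)$ is pure of weight $3$.

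\begin{lem}\label{l2}
\textup{(i)} No nonzero solution of $L$ is single-valued on $\Pi\cap U$.

\textup{(ii)} $P$ is a line, spanned by the Mayer-Vietoris coboundary $\partial\epsilon$ for $\CC=\bar\Pi\cup\bar\Pi'$.

\textup{(iii)} $P$ injects into $(H_{\lim})_{T_\infty}(-1)$, and $P\cong\QQ(-p)$ with $p$ as in Theorem \ref{tm}.
\end{lem}

\begin{proof}
(i) By Lemma \ref{l1}(ii), such a solution is a multiple of $A$ and is holomorphic for $|t|<|r|$. But the radius of convergence of $A$ is at most $\frac12$.

(ii) The Euler characteristic of $j_*\HH$ on $\aff^1$ is $3-\sum_{\sigma\neq\infty}\mathrm{rk}(T_\sigma-I)=3-(2+1+1)=-1$. Its $H^0$ vanishes by (i), and its $H^2$ because $\aff^1$ is affine. So $\dim P=1$. By (i) again, $\ker\partial$ consists of the sections extending to $\Pi'$, so $\partial\epsilon\neq0$.

(iii) A MHS of rank one is Tate, so it contains nothing of weight $3$. This gives the injectivity. If $\rho=0$, then $T_\infty$ is a single unipotent Jordan block, and its coinvariants have weight $4$. If $\rho\neq0$, then $1$ is a simple eigenvalue of $T_\infty$, and they have weight $2$.
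\end{proof}

\subsection{Normal functions}\label{S2C}

For $p\geq2$, an element $\nu\in\mathrm{ANF}(\ch(p))$ is an extension of $\QQ(0)$ by $\ch(p)$ in the category of admissible variations of MHS on $U$. Locally, lift $1$ to a flat rational section $\nu_\QQ$ and to a section $\nu_F$ of $F^0$. The \emph{truncation} of $\nu$ is the multivalued function
\[V(t):=\langle\nu_\QQ-\nu_F,\omega_t\rangle .\]
It does not depend on $\nu_F$. Its \emph{branches} come from the choices of $\nu_\QQ$, and differ by solutions of $L$.

The underlying extension of local systems has a class $[\nu]\in\Hg(H^1(U,\HH)(p))$, and $\nu$ is \emph{singular} at $\sigma$ if $[\nu]$ is nonzero on a punctured disk about $\sigma$. The map $\nu\mapsto[\nu]$ is injective. Indeed, since $H^0(U,\HH)=0$, the global flat sections of an extension with $[\nu]=0$ map isomorphically to $\QQ(0)$, and they split the extension by the theorem of the fixed part \cite{SZ}.

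A class $\cz\in H^3_{\mathcal M}(Y,\QQ(p))$ has a cycle class $\cl(\cz)\in\Hg(H^3(Y)(p))$. It also has an admissible normal function $\nu_\cz$, the $\ch$-component of $t\mapsto\mathrm{AJ}(\cz|_{X_t})$. In the usual description of Abel-Jacobi maps by extensions (cf.\ \cite[\S9]{Ja2}), $\nu_\cz$ is obtained from
\begin{equation}\label{eE}
0\to H^2(X_t)/\mathrm{im}\,H^2(Y)\to H^3(Y,X_t)\to H^3(Y)\to0
\end{equation}
by pulling back along $\cl(\cz)$ and projecting the left-hand term to $\ch_t$. The class $[\nu_\cz]$ is, up to sign, the $\HH$-component of $\cl(\cz)|_{\cx_U}$.

\section{Higher cycles from the fiber at infinity}\label{S3}

Here we prove the case of the Beilinson-Hodge conjecture that we need.

\begin{prop}\label{p3}
For $p=2,3$, every element of $\Hg(H^3(Y)(p))$ is the class of some $\cz\in\CH^p(Y,2p-3)$ defined over $\Qb$.
\end{prop}

We first lift its residue along $X_\infty$. Lower indices on Chow groups denote dimension, so that $\CH_0(S,i)=\CH^{d}(S,i)$ for $S$ of pure dimension $d$.

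\begin{lem}\label{l3}
Let $D$ be a projective surface over $\Qb$ whose irreducible components are rational. Then the cycle maps $\CH_1(D)\to\Hg(H_2(D)(-1))$ and $\CH_0(D,2)\to\Hg(H_2(D))$ are surjective.
\end{lem}

\begin{proof}
We may take $D$ reduced. By hypothesis there is an isomorphism
\[O:=D\setminus C\;\cong\;E\setminus C',\]
where $E$ is a disjoint union of affine planes and $C,C'$ are closed of dimension $\leq1$. As $H_2^{\BM}(E)=0$, the group $H_2^{\BM}(O)$ embeds in $H_1^{\BM}(C')$, whose weights are $\geq-1$. A class of weight $-2$ in $H_2(D)$ therefore vanishes on $O$, and is a combination of components of $C$. This settles the first map.

For the second we begin over $\CC$. Write $\sM_i(S):=\CH_0(S,i)$, and let $\sD_i(S):=H_i^{\mathcal D}(S,\QQ(0))$ be Deligne homology. It sits in an exact sequence
\begin{equation}\label{eD}
0\to\mathrm{Ext}^1_{\mathrm{MHS}}(\QQ(0),H^{\BM}_{i+1}(S))\to\sD_i(S)\to\Hg(H_i^{\BM}(S))\to0,
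\end{equation}
and the regulators $\sM_i\to\sD_i$ commute with localization sequences \cite{Bl,Ja1}. We claim that
\begin{equation}\label{eC}
\sD_2(S)=0\quad\text{and}\quad\sM_1(S)\xrightarrow{\ \cong\ }\sD_1(S)\qquad\text{if }\dim S\leq1 .
\end{equation}
The vanishing is clear from \eqref{eD}. For the isomorphism, remove a finite set $F$ so as to leave a smooth curve $S^\circ$. Both $\sM_1(S^\circ)$ and $\sD_1(S^\circ)$ equal $\mathcal O^*(S^\circ)_\QQ$ \cite[Prop.~2.12]{EV}. By localization, both $\sM_1(S)$ and $\sD_1(S)$ equal the kernel of the divisor map $\mathcal O^*(S^\circ)_\QQ\to\QQ^F$.

Now $\sM_1(E)=0$ by homotopy invariance, and $\sD_2(E)=0$ by \eqref{eD}. Localization on $E$ thus gives
\[\sM_2(O)\twoheadrightarrow\sM_1(C')\cong\sD_1(C')\hookleftarrow\sD_2(O),\]
so $\sM_2(O)\to\sD_2(O)$ is onto. Localization on $D$ gives a diagram with exact rows
\[\begin{CD}
\sM_2(C)@>>>\sM_2(D)@>>>\sM_2(O)@>>>\sM_1(C)\\
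@VVV @VVV @VV{\text{onto}}V @VV{\cong}V\\
0@>>>\sD_2(D)@>>>\sD_2(O)@>>>\sD_1(C).
\end{CD}\]
By the four lemma, $\sM_2(D)$ surjects onto $\sD_2(D)$, hence onto $\Hg(H_2(D))$.

Finally, a higher cycle on $D_\CC$ spreads out to a family of higher cycles over a smooth connected $\Qb$-variety. The Betti class is constant in this family, so we may specialize to a $\Qb$-point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
A smooth projective toric variety is cellular. By the blow-up formula, the Chow motive of $\cx/\Qb$ is therefore a sum of powers of the Lefschetz motive. It follows that
\begin{equation}\label{eX}
H^3(\cx)=0,\qquad \CH^2(\cx)\hookrightarrow H^4(\cx)(2),\qquad \CH^3(\cx,2)=0 .
\end{equation}
For the last assertion, note that $\CH^3(\cx,2)$ is a sum of groups $\CH^m(\Qb,2)$. These vanish for $m\neq2$, and $\CH^2(\Qb,2)=K_2(\Qb)_\QQ$ vanishes because $K_2$ of a number field is torsion \cite{Ga}.

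Consider the localization sequences
\[\begin{CD}
\CH^p(Y,2p-3)@>>>\CH^{p-1}(X_\infty,2p-4)@>>>\CH^p(\cx,2p-4)\\
@VVV @VVV @VVV\\
H^3(Y)(p)@>{\mathrm{Res}}>>H_2(X_\infty)(p-3)@>>>H^4(\cx)(p).
\end{CD}\]
By \eqref{eX}, both $\mathrm{Res}$ and the right-hand vertical map are injective. Given $h\in\Hg(H^3(Y)(p))$, Lemma \ref{l3} provides a cycle on $X_\infty$ with class $\mathrm{Res}(h)$. Its image on $\cx$ is homologically trivial, hence zero. So it is the boundary of some $\cz$ on $Y$, and $\cl(\cz)=h$ since their residues agree.
\end{proof}

\section{The normal function and its limit}\label{S4}

We now prove Theorem \ref{tm}. The signs written $\pm$ depend only on conventions and play no role.

\subsection{The class $\cz$}\label{S4A}

Put $\bar\ell:=\ell\cup\{\infty\}$. Since $\pi$ is topologically trivial over $\ell$, the $2$-cycles Poincar\'e dual to $\epsilon$ sweep out a class in $H_3^{\BM}(\pi^{-1}(\ell))=H_3(\pi^{-1}(\bar\ell),X_\infty)$. Triangulating this compact semialgebraic pair, we represent the class by a semialgebraic $\QQ$-chain
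\[\Gamma\subset\pi^{-1}(\bar\ell),\qquad\partial\Gamma\subset X_\infty .\]
Let $[\Gamma]\in H^3(Y)$ be its Poincar\'e dual. By construction, its restriction to $\cx_U$ is $\pm\partial\epsilon$, which spans $P$ under \eqref{eP}.

The restriction $H^3(Y)\to H^3(\cx_U)$ is injective. Indeed, its kernel is spanned by the classes of $3$-cycles in the fibers over $\aff^1\setminus U$, and these classes come from $H^3(\cx)=0$. Hence the line $\QQ[\Gamma]$, being the preimage of $P$, is a sub-MHS isomorphic to $P\cong\QQ(-p)$. Proposition \ref{p3} now gives a class $\cz$ over $\Qb$ with
\[\cl(\cz)=(2\pi\ay)^p[\Gamma].\]

Since $[\nu_\cz]$ spans $P(p)$, the normal function $\nu_\cz$ is nonsingular on $\aff^1$, and it is singular at $\infty$ by Lemma \ref{l2}(iii). If $\nu$ is as in (a), then $[\nu]$ is a nonzero element of $\Hg(P(p'))$. This forces $p'=p$ and $[\nu]\in\QQ[\nu_\cz]$, whence $\nu\in\QQ\nu_\cz$. Part (a) is proved.

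\subsection{A Cauchy integral}\label{S4B}

Let $t\in\Pi\cap U$. As $X_t$ and $X_\infty$ are disjoint, cup product and integration over $\cx$ give a perfect pairing
\[(\,,)\colon H^3(Y,X_t)\times H^3(\cx\setminus X_t,X_\infty)\to\QQ,\]
under which $F^1$ annihilates $F^3$. The chain $\Gamma$ avoids $X_t$. It thus defines a functional on the second factor, that is, a lift of $[\Gamma]$ to the middle term of \eqref{eE}, and this lift is flat in $t$. We take $\nu_\QQ$ to be $(2\pi\ay)^p$ times it, and $\nu_F\in F^pH^3(Y,X_t)$ to be any Hodge lift of $\cl(\cz)$.

The logarithmic $3$-form $\Omega_t$ restricts to zero on the surface $X_\infty$, and so defines a class in $F^3H^3(\cx\setminus X_t,X_\infty)$. Hence $(\nu_F,\Omega_t)=0$. Since the first map in \eqref{eE} is adjoint to $\pm2\pi\ay\,\mathrm{Res}_{X_t}$, the corresponding branch of the truncation is
\begin{equation}\label{eV}
V(t)=\pm(2\pi\ay)^{-3}(\nu_\QQ-\nu_F,\Omega_t)=\pm(2\pi\ay)^{p-3}\int_\Gamma\Omega_t .
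\end{equation}
Writing $s$ for the function $\pi$, we have $\Omega_t=(2\pi\ay)^2\frac{ds}{s-t}\wedge\omega_s$ on $\cx_U$. Integration along the fibers turns \eqref{eV} into
\begin{equation}\label{eI}
V(t)=\int_\ell\frac{f(s)\,ds}{s-t},\qquad f(s):=\pm(2\pi\ay)^{p-1}\langle\epsilon,\omega_s\rangle .
\end{equation}
Here $Lf=0$. By Lemma \ref{l1}(iii), the integral converges absolutely and is holomorphic on all of $\Pi$. As $|s|\geq|r|$ on $\ell$, its Taylor coefficients at $0$ satisfy
\begin{equation}\label{ev}
v_n=\int_\ell f(s)s^{-n}\frac{ds}{s}=O(|r|^{-n}).
\end{equation}

For $m\geq0$, the same decay allows us to integrate by parts without boundary terms, giving $\int_\ell(\delta^kf)s^{-m}\frac{ds}{s}=m^kv_m$. Write $L=\sum_{i=0}^2t^iQ_i(\delta)$. For $n\geq2$, the coefficient of $t^n$ in $LV$ is then
\[\sum_{i=0}^2Q_i(n-i)v_{n-i}=\int_\ell(Lf)(s)\,s^{-n}\frac{ds}{s}=0 .\]
So $\{v_n\}$ solves \eqref{eR}, and with $\kk:=\mathsf bv_0-v_1$ we have
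\begin{equation}\label{ek}
LV=-\kk t,\qquad v_n=V(0)a_n-\kk b_n .
\end{equation}
The only finite singular point of this differential equation outside $\Pi$ is $\sigma_2$, so $V$ continues holomorphically to $\CC\setminus\sigma_2[1,\infty)$. By Lemma \ref{l2}(i), no other branch does.

\subsection{The constant $\kk$ and the Ap\'ery limit}\label{S4C}

Since $a_n\geq2^n$ and $2|r|>1$, equations \eqref{ev} and \eqref{ek} give
\begin{equation}\label{elim}
V(0)-\kk\,\frac{b_n}{a_n}=\frac{v_n}{a_n}\longrightarrow0 .
\end{equation}

Suppose that $\kk=0$. Then $V(0)=0$ by \eqref{elim}, and $V=0$ by \eqref{ek}. But the integral in \eqref{eI} also defines a holomorphic function on $\Pi'$, and its jump across $\ell$ is $\pm2\pi\ay f$. So $f$ would extend holomorphically to $\Pi'$, contrary to the choice of $\epsilon$. Hence $\kk\neq0$, and \eqref{elim} proves (c).

It remains to show that $\kk$ lies in any number field $K$ over which the model and $\cz$ are defined. Apply $L$ to $\Omega_t$ in the parameter $t$, and evaluate at a rational point $t\in\Pi\cap U$. The result is a regular $3$-form on $\cx\setminus X_t$ defined over $K$. It gives a class in the middle term of the Gysin sequence
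\[H^3_{\mathrm{dR}}(\cx,X_\infty)\to H^3_{\mathrm{dR}}(\cx\setminus X_t,X_\infty)\xrightarrow{\mathrm{Res}}H^2_{\mathrm{dR}}(X_t)\]
of algebraic de Rham cohomology over $K$. Its residue vanishes, because $L$ kills every period of $\omega$. So it comes from some $\eta\in H^3_{\mathrm{dR}}(\cx,X_\infty)=H^3_{\mathrm{dR},c}(Y)$, and differentiating \eqref{eV} under the integral sign yields
\[-\kk t=LV(t)=\pm(2\pi\ay)^{p-3}\int_\Gamma\eta=\pm\frac{1}{(2\pi\ay)^3}\int_Y\cl(\cz)\cup\eta .\]
The last expression is the algebraic Poincar\'e pairing of $\eta$ with the de Rham class of $\cz$. Both are defined over $K$, and $t\neq0$, so $\kk\in K$. This completes the proof of (b), and of Theorem \ref{tm}.\qed

\begin{rem}
The choice of blow-ups in \S\ref{S2A} does not matter. Let $\cx'$ be any other smooth projective model of $1/\phi$ over $\Qb$ with $K3$ generic fiber. The two generic fibers are birational minimal surfaces, hence isomorphic. Pulling $\cz$ back to a common resolution and pushing it forward gives a class on $\cx'\setminus X'_\infty$ with the same normal function.
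\end{rem}

\begin{rem}
We have not used the values of the five Ap\'ery constants, and the argument does not recompute them. By \cite{Go} they are
\[\tfrac1{10}\zeta(2),\quad\tfrac16\zeta(3),\quad\tfrac17\zeta(2),\quad\tfrac7{32}\zeta(3),\quad\tfrac13L(\chi_{-3},3)\]
in the order of the table, so these are also the values of $V(0)/\kk$. By Theorem \ref{tm}(a), the explicit cycles of \cite{GKS} have the same normal functions as ours, up to rational factors.
\end{rem}

\end{document}
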